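\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{question}[subsection]{Question}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}

\title{A converse to Chai's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
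The base change conductor of a semi-abelian variety is the sum of its elementary divisors. It is additive in extensions by tori, invariant under isogenies of tori and invariant under duality of abelian varieties. We show that, in positive residue characteristic, each one of these properties characterizes the linear combinations of conductor and dimension among all sums $\sum_i\varphi(c_i)$, where the $c_i$ are the elementary divisors and $\varphi$ is continuous.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a complete discretely valued field with valuation ring $R$ and perfect residue field $k$, and let $G$ be a semi-abelian $K$-variety of dimension $g$. When $K$ is replaced by an extension over which $G$ has semi-abelian reduction, the Lie algebra of the N\'eron model is replaced by a larger lattice. The relative position of the two lattices is described by rational numbers
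$$0\le c_1(G)\le\dots\le c_g(G),$$
the \emph{elementary divisors} of $G$. They were introduced by Chai and Yu for tori \cite{CY} and by Chai in general \cite{chai}. Their sum is the \emph{base change conductor} $c(G)$.

Three theorems govern this sum. The first, due to Chai, Yu and de Shalit \cite{CY}, says that isogenous tori have the same conductor. The second says that $c(A)=c(A^\vee)$ for every abelian variety $A$; see \cite[6.7]{chai} in characteristic zero and \cite[Theorem 1.2]{OS} in general. The third is Chai's conjecture: for an exact sequence
$$0\to T\to G\to A\to 0$$
with $T$ a torus and $A$ an abelian variety, one has $c(G)=c(T)+c(A)$. Chai treated the cases where $K$ has characteristic zero or $k$ is finite. Cluckers, Loeser and Nicaise \cite{CLN} translated the conjecture into a Fubini property for dimensions of motivic integrals and obtained a second proof in characteristic zero. The general case is a theorem of Overkamp and Suzuki \cite[Theorem 1.1]{OS}.

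Arguments based on volumes or dimensions only see the determinant of a lattice, and it is natural to ask how much they lose. For a function $\varphi$ on $[0,\infty)$, put
$$c_\varphi(G)=\sum_{i=1}^g\varphi(c_i(G)).$$
These are the symmetric functions of the elementary divisors that are additive under concatenation of tuples.

\begin{question}\label{ques}
For which functions $\varphi$ do the three theorems hold with $c_\varphi$ in place of $c$?
\end{question}

For tamely ramified $G$, the elementary divisors can be read off from the characters of inertia on a Lie algebra \cite[\S4]{HN}, and Chai's formula holds for every $\varphi$. Thus the question is one about wild ramification. Our main result (Theorem \ref{main}) answers it for continuous $\varphi$, over every $K$ of positive residue characteristic: \emph{any one of the three properties forces $\varphi$ to be affine}. Even a one-sided inequality in Chai's formula has this effect. In particular, no convexity inequality compares the elementary divisors of $G$ with those of $T\times A$, and the defects of the higher power sums can be prescribed arbitrarily, up to a common factor (Corollary \ref{cor}).

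\medskip
In the first part of the paper, we use a Tate curve to turn isogenies of tori into extensions and into pairs of dual abelian varieties. We then compute the elementary divisors of induced tori in towers of cyclic extensions of degree $p$. In the second part, we let the height of these towers tend to infinity. The elementary divisors become equidistributed on unions of intervals, and the Brauer relation for the group $(\ZZ/p)^2$ turns into a functional equation for $\varphi$, which we solve.

The scope of the result should be stated plainly. It shows that the theorems of \cite{CY} and \cite{OS} are optimal. It does not reach the two larger goals suggested by \cite{CLN}, a cohomological formula for $c(G)$ and a model-theoretic integration theory in equal characteristic $p$. Nor does it classify the invariants attached to arbitrary discontinuous functions. No novelty is claimed for the mere fact that individual elementary divisors can change under isogeny or duality; the contribution is the converse theorem. The related jumps of Edixhoven, for which we refer to \cite{HNbook} and to the recent work of Overkamp and Vanni \cite{OV}, are not treated here.

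\section{Preliminaries}
\subsection{Notation}
From now on, $k$ has characteristic $p>0$. The characteristic of $K$ is $0$ or $p$. We fix a separable closure $K^s$ of $K$ and denote by $v$ its valuation, normalized by $v(K^\times)=\ZZ$. The valuation ring of a finite extension $N$ of $K$ is denoted by $R_N$.

A \emph{lattice} is a free $\ZZ$-module of finite rank with a continuous action of $\Gal(K^s/K)$. It is a \emph{$p$-lattice} if the action factors through a $p$-group. We write $T_X$ for the torus with cocharacter lattice $X$, and $X^\vee$ for the dual lattice.

All measures are signed measures with compact support in $[0,\infty)$. We write $\delta_c$ for the Dirac measure at $c$ and $\lambda_s$ for the uniform probability measure on $[0,s]$.

\subsection{Elementary divisors}
Let $G$ be a semi-abelian $K$-variety of dimension $g$, with N\'eron $lft$-model $\cG$ \cite[Chapter 10]{BLR}. Choose a finite Galois extension $K'/K$ over which $G$ has semi-abelian reduction. Let $\Gamma$ be its Galois group, $R'$ its valuation ring and $\cG'$ the N\'eron $lft$-model of $G\times_KK'$. The N\'eron mapping property gives an injection
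\begin{equation}\label{eq-lie}
\Lie(\cG)\otimes_RR'\to\Lie(\cG').
\end{equation}

\begin{definition}[Chai \cite{chai}]
Write the cokernel of \eqref{eq-lie} as $\bigoplus_{i=1}^gR'/(a_i)$, where units are allowed among the $a_i$. The elementary divisors $c_i(G)$ are the numbers $v(a_i)$, in increasing order.
\end{definition}

They do not depend on $K'$. We record them in the measure
$$\nu(G)=\sum_{i=1}^g\delta_{c_i(G)},$$
so that $c_\varphi(G)=\int\varphi\,d\nu(G)$ and $\nu(G\times H)=\nu(G)+\nu(H)$. For a lattice $X$ we abbreviate $\nu(T_X)$ to $\nu(X)$.

The next two lemmas are known; compare \cite[4.1.3]{CLN} for the first and \cite[2.3]{BX} for the second. We include proofs because we need them for all the elementary divisors.

\begin{lem}\label{lem-split}
If $0\to\Gm\to G\to H\to0$ is an exact sequence of semi-abelian $K$-varieties, then $\nu(G)=\nu(H)+\delta_0$.
\end{lem}
\begin{proof}
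Since the kernel is a split torus, the sequences of N\'eron $lft$-models over $R$ and over $R'$ are exact \cite[4.8(a)]{chai}. The same then holds for their Lie algebras. The map \eqref{eq-lie} is bijective for $\Gm$, so its cokernels for $G$ and $H$ are isomorphic by the snake lemma.
\end{proof}

\begin{lem}\label{lem-formal}
The measure $\nu(G)$ depends only on the formal completion of $(\cG')^o$ along its special fiber, together with its semilinear action of $\Gamma$.
\end{lem}
\begin{proof}
Call \emph{curve} a point of $\cG'(R'[[z]])$ that reduces to the identity modulo $z$. The curves, their tangent vectors and the action of $\Gamma$ on them are determined by the formal completion. It is therefore enough to show that $\Lie(\cG)$ is the set of tangent vectors of $\Gamma$-invariant curves.

By smoothness, every element of $\Lie(\cG)$ is tangent to a point of $\cG(R[[z]])$, whose image in $\cG'$ is an invariant curve. Conversely, an invariant curve descends to a point of $G(R[[z]]\otimes_RK)$. Since $R$ is excellent, the morphism $R\to R[[z]]$ is regular. By Popescu's theorem \cite[Tag 07GC]{stacks}, $R[[z]]$ is then a filtered colimit of smooth $R$-algebras. The N\'eron mapping property shows that our point extends to $\cG(R[[z]])$, so its tangent vector lies in $\Lie(\cG)$.
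\end{proof}

\section{Isogenies, extensions and duality}
\subsection{Twists of a Tate curve}
Fix a Tate curve $E=\Gm/q^{\ZZ}$ over $K$, with N\'eron model $\mathcal E$. Tate's uniformization identifies the formal completions of $\Gm$ and $\mathcal E^o$ over $R$, and it embeds $\mu_p$ in $\mathcal E^o$.

For a lattice $X$, let $A_X=X\otimes_{\ZZ}E$ be the corresponding twist of a power of $E$. Its dual is $A_{X^\vee}$, because $E$ is self-dual. Lemma \ref{lem-formal} gives
\begin{equation}\label{eq-twist}
\nu(A_X)=\nu(X),\qquad \nu(A_X^\vee)=\nu(X^\vee).
\end{equation}

\subsection{Isogenies of degree $p$}
An \emph{elementary pair} is an inclusion $X\subset X'$ of $p$-lattices of index $p$. The Galois action on $X'/X$ is then trivial.

\begin{prop}\label{prop-pair}
Let $X\subset X'$ be an elementary pair.
\begin{enumerate}
\item There is an exact sequence $0\to T_X\to G\to A\to0$, with $A$ a Tate curve, such that
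$$\nu(G)-\nu(T_X)-\nu(A)=\nu(X')-\nu(X).$$
\item There is an abelian $K$-variety $B$ such that
$$\nu(B)-\nu(B^\vee)=\nu(X')-\nu(X).$$
\end{enumerate}
\end{prop}
\begin{proof}
Identify $X'/X$ with $\ZZ/p$ and form the fiber product $Y=X'\times_{\ZZ/p}\ZZ$. The two projections give exact sequences
$$0\to\ZZ\to Y\to X'\to0,\qquad 0\to X\to Y\to\ZZ\to0.$$
Applying Lemma \ref{lem-split} to the first and to the dual of the second, we get
\begin{equation}\label{eq-Y}
\nu(Y)=\nu(X')+\delta_0,\qquad\nu(Y^\vee)=\nu(X^\vee)+\delta_0.
\end{equation}

(1) The lattice $Y$ contains $X\oplus p\ZZ$ with quotient $\ZZ/p$. Thus $T_Y=(T_X\times\Gm)/\mu_p$. The projection of this subgroup $\mu_p$ to $\Gm$ is injective, since $X$ is saturated in $Y$. Using the embedding of $\mu_p$ in $E$, we put
$$G=(T_X\times E)/\mu_p.$$
This is an extension of the Tate curve $A=E/\mu_p$ by $T_X$, and $\nu(A)=\delta_0$.

Let $K'$ split $X$, and let $\mathcal T$ be the split $R'$-torus with cocharacter group $X$. Then $(\mathcal T\times\mathcal E^o_{R'})/\mu_p$ is a semi-abelian $R'$-scheme with generic fiber $G\times_KK'$, so it equals $(\cG')^o$ \cite[IX.3.1(e)]{sga7}. Its formal completion is $\Gamma$-equivariantly isomorphic to that of $(\mathcal T\times\Gm)/\mu_p$. Hence $\nu(G)=\nu(Y)$ by Lemma \ref{lem-formal}, and we conclude by \eqref{eq-Y}.

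(2) Take $B=A_Y\times A_{X^\vee}$. By \eqref{eq-twist} and \eqref{eq-Y},
$$\nu(B)-\nu(B^\vee)=\nu(Y)+\nu(X^\vee)-\nu(Y^\vee)-\nu(X)=\nu(X')-\nu(X).\qedhere$$
\end{proof}

\begin{definition}
We denote by $\cD$ the set of finite sums of measures $\nu(X')-\nu(X)$, where $X\subset X'$ runs over the elementary pairs.
\end{definition}

\begin{lem}\label{lem-group}
If two $p$-lattices $X$ and $X'$ become isomorphic over $\ZZ[1/p]$, then $\nu(X')-\nu(X)$ lies in $\cD$. In particular, $\cD$ is a group.
\end{lem}
\begin{proof}
We can embed $X$ in $X'$ with index a power of $p$. A nonzero finite $p$-primary module over a $p$-group has a nonzero fixed element. So this inclusion is a composition of elementary pairs, which proves the first claim. The hypothesis is symmetric in $X$ and $X'$, so $\cD$ is stable under negation.
\end{proof}

\section{Induced tori and the converse to Chai's conjecture}
\subsection{Elementary divisors of induced tori}
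Let $N/K$ be a totally ramified separable extension of degree $n$, with uniformizer $\pi$. For $r\ge0$, say that two $K$-embeddings $\sigma,\sigma':N\to K^s$ are \emph{$r$-equivalent} if $v(\sigma\pi-\sigma'\pi)>r$. This does not depend on $\pi$, because $R_N=R[\pi]$. Let $h_N(r)$ be the number of equivalence classes. The classes are permuted transitively by $\Gal(K^s/K)$, so they have equal size and $h_N(r)$ divides $n$.

The following computation is an instance of Amice's interpolation by very well distributed sequences \cite{amice}; see also \cite{bhargava}.

\begin{prop}\label{prop-induced}
The elementary divisors of $\Res_{N/K}\Gm$ are the numbers
$$w_j(N)=\int_0^\infty\Big\lfloor\frac{j}{h_N(r)}\Big\rfloor\,dr,\qquad0\le j<n.$$
\end{prop}
\begin{proof}
N\'eron $lft$-models commute with Weil restriction, so \eqref{eq-lie} is the map
$$R[\pi]\otimes_RR'\to\prod_\sigma R'$$
that evaluates polynomials at the conjugates of $\pi$. Since the equivalence relations are nested and each has classes of equal size, we can number the conjugates $\pi_0,\dots,\pi_{n-1}$ so that, for all $r$, the conjugates $\pi_i$ and $\pi_l$ are $r$-equivalent exactly when $i\equiv l\bmod h_N(r)$.

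The polynomials $f_j(z)=\prod_{l<j}(z-\pi_l)$, for $0\le j<n$, form a basis of the source. We have $f_j(\pi_i)=0$ for $i<j$. For $i\ge j$,
$$v(f_j(\pi_i))=\int_0^\infty\#\{0\le l<j: l\equiv i\bmod h_N(r)\}\,dr\ \ge\ w_j(N),$$
with equality if $i=j$. Thus the vectors $(f_j(\pi_i)/f_j(\pi_j))_i$ form a unitriangular basis of the target.
\end{proof}

We attach to $N$ the probability measure
$$\beta_N=\frac1n\,\nu(\Res_{N/K}\Gm).$$
The largest point of its support is
$$d(N)=w_{n-1}(N)=\int_0^\infty\Big(\frac n{h_N(r)}-1\Big)\,dr.$$
Let $\rho(N)$ be the maximum of $v(\sigma\pi-\sigma'\pi)$ over $\sigma\ne\sigma'$, with $\rho(K)=0$. We call $d(N)+\rho(N)$ the \emph{level} of $N$.

\subsection{Cyclic extensions of degree $p$}
For $x>0$, let $P_x$ be the operator on measures given by
$$P_x\delta_c=\frac1p\sum_{a=0}^{p-1}\delta_{(c+ax)/p}.$$
In other words, $P_x$ is the average of the push-forwards along the $p$ maps $c\mapsto(c+ax)/p$. Its iterates are
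\begin{equation}\label{eq-iterate}
P_x^n\delta_c=\frac1{p^n}\sum_{j=0}^{p^n-1}\delta_{(c+jx)/p^n}.
\end{equation}
Hence $P_x^n\beta$ converges weakly to $\lambda_x$, for every probability measure $\beta$.

Recall that a totally ramified cyclic extension $N/M$ of degree $p$ has \emph{break} $b$ if $\sigma\pi-\pi$ has normalized valuation $b+1$ in $N$, for a uniformizer $\pi$ of $N$ and a generator $\sigma$ of $\Gal(N/M)$.

\begin{prop}\label{prop-step}
Let $M/K$ be totally ramified and separable of degree $m$. Let $N/M$ be totally ramified and cyclic of degree $p$, with break $b$. Assume that $(b+1)/m\ge\rho(M)$, and put
$$x=d(M)+\frac{b+1}m.$$
Then $\beta_N=P_x\beta_M$ and $\rho(N)=(b+1)/(pm)$, and $N$ has level $x$.
\end{prop}
\begin{proof}
Put $D=(b+1)/(pm)$. Let $f$ be the minimal polynomial over $M$ of a uniformizer $\pi$ of $N$. Its constant term $\varpi$ is a uniformizer of $M$. Let $\sigma$ and $\sigma'$ be distinct embeddings of $N$. If they agree on $M$, then $v(\sigma\pi-\sigma'\pi)=D$.

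Suppose that they differ on $M$, and put $\gamma=v(\sigma'\varpi-\sigma\varpi)$. By assumption, $\gamma\le pD$. All coefficients of $f^{\sigma'}-f^\sigma$ have valuation at least $\gamma$, with equality for the constant term. Therefore
$$v(f^{\sigma'}(\sigma\pi))=v((f^{\sigma'}-f^\sigma)(\sigma\pi))=\gamma.$$
So the $p$ numbers $v(\sigma\pi-\alpha)$, with $\alpha$ a root of $f^{\sigma'}$, add up to $\gamma$. The differences of these roots have valuation $D$. If one of the $p$ numbers exceeded $D$, the others would equal $D$, contradicting $\gamma\le pD$. If one is smaller than $D$, they are all equal. In the remaining case they all equal $D$. We conclude that $v(\sigma\pi-\sigma'\pi)=\gamma/p$.

It follows that $\rho(N)=D$, that $h_N(r)=h_M(pr)$ for $r<D$, and that $h_N(r)=pm$ for $r\ge D$. For $0\le j<m$ and $0\le a<p$, Proposition \ref{prop-induced} now gives
$$w_{j+am}(N)=\frac1p\int_0^{pD}\Big(\Big\lfloor\frac j{h_M(r)}\Big\rfloor+\frac{am}{h_M(r)}\Big)dr=\frac{w_j(M)+ax}p.$$
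This says that $\beta_N=P_x\beta_M$. Finally, the level of $N$ is $(d(M)+(p-1)x)/p+D=x$.
\end{proof}

\subsection{Main results}
By a \emph{toric extension} we mean an exact sequence $0\to T\to G\to A\to0$ over $K$ with $T$ a torus and $A$ an abelian variety. Its \emph{$\varphi$-defect} is $c_\varphi(G)-c_\varphi(T)-c_\varphi(A)$.

\begin{theorem}\label{main}
For a continuous function $\varphi:[0,\infty)\to\RR$, the following are equivalent.
\begin{enumerate}
\item The function $\varphi$ is affine, so that $c_\varphi$ is a linear combination of the base change conductor and the dimension.
\item Every toric extension has $\varphi$-defect zero.
\item The $\varphi$-defects of the toric extensions of Tate curves are all nonnegative, or all nonpositive.
\item Isogenous $K$-tori have the same invariant $c_\varphi$.
\item Every abelian $K$-variety $A$ satisfies $c_\varphi(A)=c_\varphi(A^\vee)$.
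\end{enumerate}
If $\varphi$ is only assumed to be Riemann integrable on compact intervals, then each of \textup{(2)--(5)} implies that $\varphi$ agrees with an affine function almost everywhere.
\end{theorem}

The essential input is the following statement, which will be proved in Section \ref{sec-proof}.

\begin{theorem}\label{rigid}
Let $\varphi:[0,\infty)\to\RR$ be Riemann integrable on compact intervals. If $\int\varphi\,d\eta=0$ for all $\eta$ in $\cD$, then $\varphi$ agrees with an affine function almost everywhere.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The three theorems recalled in the introduction say that (1) implies (2), (4) and (5). Clearly (2) implies (3). By Theorem \ref{rigid}, it remains to see that each of (3), (4) and (5) forces $\int\varphi\,d\eta=0$ for all $\eta\in\cD$.

For (4) this is immediate, and for (5) it follows from Proposition \ref{prop-pair}(2). Under (3), Proposition \ref{prop-pair}(1) shows that the additive map $\eta\mapsto\int\varphi\,d\eta$ does not change sign on $\cD$. Since $\cD$ is a group by Lemma \ref{lem-group}, this map is zero.
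\end{proof}

\begin{cor}\label{cor}
Let $r\ge2$, and let $q_2,\dots,q_r$ be rational numbers. There exist an integer $n>0$, a toric extension $0\to T\to G\to A\to0$ and an abelian $K$-variety $B$ such that, for $2\le j\le r$,
$$\sum_ic_i(G)^j-\sum_ic_i(T\times A)^j=\sum_ic_i(B)^j-\sum_ic_i(B^\vee)^j=nq_j.$$
\end{cor}
\begin{proof}
The moments of orders $2,\dots,r$ define a group morphism $\cD\to\QQ^{r-1}$. By Theorem \ref{rigid}, its image lies in no hyperplane. So the image contains a positive multiple of $(q_2,\dots,q_r)$. Taking products in Proposition \ref{prop-pair}, we can write every element of $\cD$ both as $\nu(G)-\nu(T\times A)$ and as $\nu(B)-\nu(B^\vee)$.
\end{proof}

\begin{example}
Let $K=k((t))$, with $k$ algebraically closed of characteristic $2$. Let $L/K$ be a biquadratic extension whose three quadratic subextensions have break $1$, and let $H$ be its Galois group. Let $X'$ be the quotient of $\ZZ[H]$ by its invariants. It can be identified with the lattice of vectors in $\ZZ^3$ whose coordinates have equal parity, where $H$ acts on the three coordinates by its nontrivial characters. Then $X=2\ZZ^3\subset X'$ is an elementary pair.

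By Proposition \ref{prop-induced} and Lemma \ref{lem-split}, the elementary divisors of $T_X$ are $(1,1,1)$ and those of $T_{X'}$ are $(\frac12,1,\frac32)$. Thus Proposition \ref{prop-pair} produces an extension of a Tate curve by $T_X$ with elementary divisors $(0,\frac12,1,\frac32)$, whereas the split extension has $(0,1,1,1)$. Since $X\cong X^\vee$, the same two tuples belong to the abelian fourfold $A_Y$ and to its dual.
\end{example}

\begin{remark}
For $s>0$, Theorem \ref{main} applies to $\varphi(c)=\max(c-s,0)$ and to the indicator function of $[s,\infty)$. In both cases the $\varphi$-defect takes both signs.
\end{remark}

\section{A rigidity result for wild towers}
\subsection{Towers of given level}\label{sec-towers}
We use the following standard fact \cite[III.2.5]{FV}. Let $M$ be a finite extension of $K$ with absolute ramification index $e_M$, where $e_M=\infty$ in characteristic $p$. If $b$ is prime to $p$ and $0<b<pe_M/(p-1)$, then $M$ has a totally ramified cyclic extension of degree $p$ with break $b$. When $M/K$ is totally ramified, the upper bound holds as soon as $b\le[M:K]$.

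We say that $M$ is \emph{special} if there is a tower
$$K=M_0\subset M_1\subset\dots\subset M_j=M,\qquad j\ge1,$$
of totally ramified cyclic extensions of degree $p$, whose breaks satisfy
$$b_1\le\dots\le b_j,\qquad b_i\equiv1\bmod p,\qquad b_i\le p^{i-1}.$$
By induction, Proposition \ref{prop-step} applies to every step, and $\rho(M_i)=(b_i+1)/p^i$. If $M$ has degree $m$, level $s$ and last break $b_j$, then one more step with break $b\ge b_j$ has level
\begin{equation}\label{eq-level}
s+\frac{b-b_j}m.
\end{equation}
In particular, we may always repeat the last break. This multiplies the degree by $p$, preserves the level $s$ and replaces $\beta_M$ by $P_s\beta_M$.

\begin{lem}\label{lem-level}
Every $s\in\ZZ[1/p]$ with $s\ge2$ is the level of a special field.
\end{lem}
\begin{proof}
The field $M_1$ has break $1$ and level $2$. Suppose that $s_0$ is the level of a special field with last break $b_0$, and let $s\in\ZZ[1/p]$ satisfy $s_0\le s<s_0+1$. By repeating $b_0$, we make the degree $m$ so large that $b=b_0+(s-s_0)m$ is an integer, congruent to $1$ modulo $p$ and at most $m$. By \eqref{eq-level}, a step with break $b$ reaches the level $s$. Finitely many such moves reach any prescribed level.
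\end{proof}

\subsection{Limits of Brauer relations}
\begin{prop}\label{prop-limit}
Let $\varphi$ be as in Theorem \ref{rigid}. For all real numbers $2\le s\le x\le y\le s+1$ and all integers $n\ge0$, the integral of $\varphi$ against the measure
$$(pP_y-1)(P_x-1)P_x^n\lambda_s$$
is zero.
\end{prop}
\begin{proof}
This integral is a linear combination of mean values of $\varphi$ over intervals whose endpoints vary continuously with $(s,x,y)$. We may therefore assume that $s$, $x$ and $y$ lie in $\ZZ[1/p]$ and that $x<y<s+1$.

Choose a special field $F$ of level $s$, with last break $b_0$. Repeat this break $l$ times, and let $m_0$ be the resulting degree. Put
$$m=p^nm_0,\qquad b=b_0+(x-s)m_0,\qquad b'=b+(y-x)m.$$
For large $l$, the numbers $b<b'$ are integers congruent to $1$ modulo $p$, with $b\le m_0$ and $b'\le b_0+(y-s)m\le m$. After $n$ further steps with break $b$, we obtain a special field $M$ of degree $m$ with
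$$\beta_M=P_x^nP_s^l\beta_F.$$

Let $L_0$ and $L_1$ be cyclic extensions of $M$ of degree $p$ with breaks $b$ and $b'$. Their compositum $L$ is totally ramified over $M$, with group $H\cong(\ZZ/p)^2$ and upper ramification breaks $b$ and $b'$. Hence the $p$ intermediate fields $L_1,\dots,L_p$ other than $L_0$ all have break $b'$ over $M$, and $L/L_0$ has break $b+p(b'-b)$ \cite[IV.3]{serre}. By \eqref{eq-level}, the field $L_0$ has level $x$, while $L_1,\dots,L_p$ and $L$ have level $y$. Proposition \ref{prop-step} gives
$$\beta_{L_0}=P_x\beta_M,\qquad\beta_{L_i}=P_y\beta_M\quad(i\ge1),\qquad\beta_L=P_yP_x\beta_M.$$

Let $H_i=\Gal(L/L_i)$. The $H$-lattices
$$\ZZ[H]\oplus\ZZ^p\qquad\text{and}\qquad\bigoplus_{i=0}^p\ZZ[H/H_i]$$
become isomorphic over $\ZZ[1/p]$. Indeed, if $e$ and $e_i$ are the averaging idempotents of $H$ and $H_i$, then $1=e+\sum_i(e_i-e)$ is a decomposition into orthogonal idempotents of $\ZZ[1/p][H]$.

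We induce both lattices from $M$ to $K$. The results are $p$-lattices, because a tower of cyclic extensions of degree $p$ lies in the maximal pro-$p$ extension of $K$. By Lemma \ref{lem-group}, the group $\cD$ contains
$$p^2m\,\beta_L+pm\,\beta_M-pm\sum_{i=0}^p\beta_{L_i}=pm\,(pP_y-1)(P_x-1)P_x^nP_s^l\beta_F.$$
Integrate $\varphi$ against this measure, divide by $pm$ and let $l$ tend to infinity. By \eqref{eq-iterate}, the integrals involved are combinations of Riemann sums. They converge to the corresponding integrals with $\lambda_s$ in place of $P_s^l\beta_F$.
\end{proof}

\subsection{Proof of Theorem \ref{rigid}}\label{sec-proof}
For $y\ge3$, put
$$\psi_y(c)=\sum_{a=0}^{p-1}\varphi\Big(\frac{c+ay}p\Big)-\varphi(c),\qquad\kappa(y)=\int\psi_y\,d\lambda_y.$$
The integral of $\varphi$ against $(pP_y-1)\beta$ is the integral of $\psi_y$ against $\beta$. So Proposition \ref{prop-limit} with $x=y$ says that $\int\psi_y\,d(P_y^n\lambda_s)$ does not depend on $n$. Letting $n$ tend to infinity, we find
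\begin{equation}\label{eq-mean}
\int\psi_y\,d(P_y^n\lambda_s)=\kappa(y)\qquad(y\ge3,\ \ y-1\le s\le y,\ \ n\ge0).
\end{equation}
The rest of the proof uses only \eqref{eq-mean}. This condition is linear in $\varphi$, and it holds for affine functions, since for these $\psi_y$ is constant.

We first show that $\varphi$ is affine near infinity. For $n=0$, equation \eqref{eq-mean} reads $\int_0^s\psi_y(c)\,dc=s\kappa(y)$. Differentiating with respect to $s$, we obtain
\begin{equation}\label{eq-ridge}
\Big(\varphi\Big(\frac cp\Big)-\varphi(c)\Big)+\sum_{a=1}^{p-1}\varphi\Big(\frac{c+ay}p\Big)-\kappa(y)=0
\end{equation}
for almost all $(c,y)$ in the open strip defined by $y>3$ and $y-1<c<y$.

We now use a classical argument on sums of functions of linear forms; see \cite{DS}. The terms of \eqref{eq-ridge} are functions of the $p+1$ pairwise independent forms $c$, $y$ and $c+ay$, with $1\le a<p$. For each of these forms other than $c+y$, choose a nonzero constant vector field that kills it. Apply the product of these $p$ vector fields to \eqref{eq-ridge}, in the sense of distributions. What remains is a nonzero multiple of $\varphi^{(p)}((c+y)/p)$. The map $(c+y)/p$ sends the strip onto $(5/p,\infty)$, so $\varphi$ agrees almost everywhere on this half-line with a polynomial $f$.

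For large $y$, all arguments of $\varphi$ in \eqref{eq-ridge} lie in this half-line. Hence the polynomial
$$\sum_{a=0}^{p-1}f\Big(\frac{c+ay}p\Big)-f(c)$$
does not depend on $c$. If $f$ had degree $j\ge2$ and leading coefficient $f_j$, the coefficient of $cy^{j-1}$ would be $jf_jp^{-j}\sum_aa^{j-1}\ne0$. So $f$ is affine. Subtracting it from $\varphi$, we may assume that $\varphi$ vanishes almost everywhere on $(5/p,\infty)$.

Suppose that $\varphi$ is not zero almost everywhere, and let $\theta>0$ be the largest point of its essential support. The function
$$\psi(c)=\varphi(c/p)-\varphi(c)$$
vanishes almost everywhere on $[p\theta,\infty)$. Take $y=p^{n+1}\theta$, with $n$ so large that
$$y-1\ge\max(2,p\theta)\qquad\text{and}\qquad p\theta-p^{-n}\ge\theta.$$
Then $\psi_y=\psi$ almost everywhere. Since $\psi_y=\kappa(y)$ almost everywhere on $[y-1,y]$, we have $\kappa(y)=0$.

By \eqref{eq-iterate}, the measure $P_y^n\lambda_s$ is uniform on the union of the intervals
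$$[\,jp\theta,\ jp\theta+s/p^n\,],\qquad0\le j<p^n.$$
Only the interval with $j=0$ contributes to \eqref{eq-mean}. Therefore
$$\int_0^{s/p^n}\psi(c)\,dc=0\qquad(y-1\le s\le y),$$
and $\psi$ vanishes almost everywhere on $[p\theta-p^{-n},p\theta]$. On this interval $\varphi(c)=0$ almost everywhere, so the same holds for $\varphi(c/p)$. Thus $\varphi$ vanishes almost everywhere on $[\theta-p^{-n-1},\infty)$. This contradicts the choice of $\theta$, and Theorem \ref{rigid} follows.\qed

\end{document}
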